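\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pf}{\noindent{\bf PROOF.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
\Large{Mahler Measure and Volumes over Cyclic Polygons\\ with Arbitrary Sides}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lal\'{\i}n related a Mahler measure to the volumes of ideal polyhedra over the cyclic polygons with two given side lengths, and asked for a version with $k$ lengths. We prove such a formula for every $k$ and all multiplicities, with explicit signs. The function involved is rational in general, and is a polynomial for a range of types that includes the original one. We also isolate the convex polygon, and so extend the Cassaigne--Maillot formula from triangles to $k$-gons. Finally, we show that already for pentagons no polynomial satisfies a formula of the original shape with a complex parameter.
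\end{abstract}

\section{Introduction}

For a nonzero rational function $R$ in several variables, the logarithmic Mahler measure $\mm(R)$ is the mean of $\log|R|$ over the unit torus. Since Smyth's evaluation of $\mm(1+x+y)$ in \cite{S}, many two-variable measures have been expressed through the Bloch--Wigner dilogarithm $D$; see Boyd and Rodriguez Villegas \cite{BRV}. On the unit circle, $D$ is given by the Lobachevsky function
\[ \Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,\dd u=\tfrac12D(\e^{2\ii\theta}). \]
If a polygon is inscribed in a circle of $\dC\subset\partial\mathbb{H}^3$ with central angles $2\theta_j$, then the ideal pyramid over it with apex $\infty$ has oriented volume $\Vol=\sum\Lambda(\theta_j)$, by Milnor \cite{Mil}.

Cassaigne and Maillot \cite{M} found that
\begin{equation}\label{CM}
\pi\mm(t_1+t_2x+t_3y)=\Vol+\sum_j\theta_j\log t_j
\end{equation}
when $t_1,t_2,t_3>0$ are the sides of a triangle, and that the measure is $\log\max t_j$ otherwise. Vandervelde \cite{V1} obtained an analogue for cyclic quadrilaterals. Lal\'{\i}n \cite{L} then showed that $\pi\mm\big(t(x^m-1)y-(x^n-1)\big)$ is, up to logarithmic terms, $2/mn$ times a signed sum of volumes. The sum runs over the ``admissible'' cyclic polygons, convex or not, with $n$ sides of length $1$ and $m$ sides of length $|t|$. The final remark of \cite{L} asks for a generalization to $k$ lengths. Our first result provides one. We write $R_t$ for the specialization of $R$ at $t=(t_1,\dots,t_k)$.

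\begin{thm}\label{A}
Fix $k\ge2$ and positive integers $n_1,\dots,n_k$. There is an explicit $R\in\dQ(t_1,\dots,t_k,x,y)$ such that, for all positive $t_1,\dots,t_k$ labelled so that $t_1=\max(t_1,\dots,t_{k-1})$,
\[ \frac{\pi}{2}\mm(R_t)=2^{k-2}n_1n_k\,\pi\log(t_1t_k)+\sum_P\epsilon(P)\Big(\Vol(P)+\sum_jn_j\big(\theta_j-\tfrac{\pi}{2}\big)\log t_j\Big). \]
Here $P$ runs over all admissible polygons with $n_j$ sides of length $t_j$, and for nondegenerate $P$
\[ \epsilon(P)=\sgn\Big(\cot\theta_1\cot\theta_k\sum_jn_j\tan\theta_j\Big). \]
If $n_1\ge n_2+\dots+n_{k-1}$, one can take $R\in\dZ[t_1,\dots,t_k,x,y]$.
\end{thm}

Admissible polygons, and the weights of the degenerate ones, are defined in section 3. The case $k=2$ is the theorem of \cite{L}, with its signs made explicit.

The sum can also be split. In particular, the convex polygon satisfies a formula of its own.

\begin{thm}\label{B}
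For every $k\ge3$ there is $R\in\dQ(t_1,\dots,t_k,x,y)$ such that, for all $t_1\ge\dots\ge t_k>0$,
\[ \frac{\pi}{4}\mm(R_t)=\begin{cases}\Vol(P)+\sum_j\theta_j\log t_j&\text{if }t_1<t_2+\dots+t_k,\\ \pi\log t_1&\text{otherwise,}\end{cases} \]
where $P$ is the convex cyclic polygon with sides $t_1,\dots,t_k$ and central angles $2\theta_j$.
\end{thm}

For a single polygon one could triangulate and apply (\ref{CM}), but the diagonals would then appear as coefficients. In Theorem \ref{B} the coefficients are rational in the sides, and one function serves for all $t$.

It is natural to hope for a polynomial in every case of Theorem \ref{A}. Theorem \ref{nogo} shows that this fails, for every consistent choice of signs and any number of variables, if the last parameter is allowed to be complex as it is in \cite{L}.

Let us mention some related work. Vandervelde \cite{V2} evaluates the measure of parametrizable polynomials, and Guilloux and March\'e \cite{GM} determine the sign of each toric point of an exact polynomial. The expression in Theorem \ref{B} is the critical value of the functional of Kou\v{r}imsk\'a, Skuppin and Springborn \cite{KSS}. Zahabi \cite{Z} discusses the volume over a cyclic $k$-gon in the setting of isoradial quivers. The sum $\sum n_j\tan\theta_j$ occurs in the Morse theory of Panina and Zhukova \cite{PZ}, and our coordinates $\zeta_j$ are the vertex quotients of \cite{MRR}. Our method rests on separating morphisms of real curves, for which see \cite{KS}. Guo and Tao \cite{GT} use quotients of norms to realize individual $L$-values as Mahler measures. Their devices of inserting a large power of an auxiliary function and of isolating one conjugate are close in spirit to (\ref{cN}) and Lemma \ref{switch} below.

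Section 2 computes the Mahler measure of certain norms. Section 3 proves a more general form of Theorem \ref{A}, and section 4 gives examples. Section 5 splits the sum and proves Theorem \ref{B}. Section 6 contains the negative result.

\section{A preliminary formula}

Let $A$ be a finite set with lengths $t_j>0$ for $j\in A$, and let $a\in A$ satisfy $t_a=\max_{j\in A}t_j$. Consider the affine curve
\[ C_A:\qquad \zeta_j+\zeta_j^{-1}=2-t_j^2u\qquad(j\in A). \]
For $s\ge0$ put $\psi_j(s)=\arcsin\min(t_js,1)$. This is half the angle subtended by a chord of length $t_j$ in a circle of diameter $1/s$, when such a chord exists. For $\sigma\in\{\pm1\}^A$ and $0<s<1/t_a$ we have distinct points
\[ p(\sigma,s)\in C_A:\qquad \zeta_j=\e^{2\ii\sigma_j\psi_j(s)},\quad u=4s^2. \]
Given $\bw\in\dZ_{\ge0}^A$, set $\zeta^\bw=\prod\zeta_j^{w_j}$, $\Phi^\bw_\sigma=\sum\sigma_jw_j\psi_j$, and
\[ F^\bw(x,u)=\prod_{\sigma\in\{\pm1\}^A}\Big(x-\prod_j\zeta_j^{\sigma_jw_j}\Big). \]
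By symmetry, $F^\bw$ is a polynomial in $x$, $u$ and the $t_j^2$ with integer coefficients. Also $F^\bw(x,0)=(x-1)^{2^{|A|}}$. We call $\bw$ \emph{balanced} if $w_a\ge1$ and $w_a\ge\sum_{j\ne a}w_j$.

\begin{lem}\label{real}
Let $\bw$ be balanced and $d=2^{|A|-1}w_a$. Then $F^\bw$ has degree $d$ in $u$, and each $\sigma_a\Phi^\bw_\sigma$ is nondecreasing on $(0,1/t_a)$. For almost all real $\phi$, the fibre $\zeta^\bw=\e^{2\ii\phi}$ of $C_A$ consists of $d$ simple points, all of the form $p(\sigma,s)$.
\end{lem}

\pf As $u\to\infty$ we may take $\zeta_j\sim-t_j^2u$. The factor indexed by $\sigma$ then has order $\max(0,\sigma\cdot\bw)$. So the degree is $\sum_{\sigma_a=1}\sigma\cdot\bw=d$, and the leading coefficient $c(t,x)$ is a nonzero polynomial in $x$ for every $t\in(\dC^*)^A$.

The coordinate ring of $C_A$ is free over $\dC[u]$, and $F^\bw$ is the determinant of multiplication by $x-\zeta^\bw$. Hence, when $c(t,x)\neq0$, the fibre over $x$ has $d$ points counted with multiplicity, and their $u$-coordinates are the roots of $F^\bw(x,\cdot)$.

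Monotonicity follows from $0\le\psi_j'\le\psi_a'$. The total increase of the functions $\sigma_a\Phi^\bw_\sigma$ on $(0,1/t_a)$ is $2^{|A|}w_a\pi/2=d\pi$. Thus the number of points $p(\sigma,s)$ in the fibre over $\e^{2\ii\phi}$ has mean $d$ on $0<\phi<\pi$. It is at most $d$ almost everywhere, so it equals $d$ almost everywhere. \qed

For balanced $\bw$ and $H\in\dQ[t^{\pm1},\zeta^{\pm1},y]$, define the norm
\[ N_\bw H(x,y)=\prod_{p\in C_A,\ \zeta^\bw(p)=x}H(p,y). \]
Here $t$ may include parameters outside $A$. The norm is a single element of $\dQ[t^{\pm1},x,1/c][y]$, compatible with specializing $t$. Indeed, the algebra of the fibres is finite over the reduced ring $\dQ[t^{\pm1},x,1/c]$ and has constant rank $d$. It is therefore locally free, and $N_\bw H$ is the determinant of multiplication by $H$. We extend $N_\bw$ multiplicatively to quotients.

Now let $\bn$ be any vector of positive integers indexed by $A$, and write $\Phi_\sigma=\Phi_\sigma^\bn$. Let $\mathbf{e}_a$ be the unit vector at $a$, and let $M=\max(0,\sum_{j\ne a}n_j-n_a)$. Both $\bn+M\mathbf{e}_a$ and $\mathbf{e}_a$ are balanced, so we can define
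\begin{equation}\label{cN}
\cN H=\frac{N_{\bn+M\mathbf{e}_a}H}{(N_{\mathbf{e}_a}H)^M}.
\end{equation}
If $\bn$ is balanced, this is just $N_\bn H$.

\begin{prop}\label{prel}
Fix $t$, and suppose that the numerator and denominator of $H$ have nonzero norms for the weights used in (\ref{cN}). Then
\[ \pi\mm(\cN H)=\sum_{\sigma\in\{\pm1\}^A}\sigma_a\int_0^{1/t_a}\mm\big(H(p(\sigma,s),\cdot)\big)\,\dd\Phi_\sigma(s), \]
where arcs on which $\Phi_\sigma$ is constant are omitted.
\end{prop}

\pf We may assume that $H$ is a Laurent polynomial. For balanced $\bw$, integrate $\log|N_\bw H|$ first in $y$ and then in $x=\e^{2\ii\phi}$. By Lemma \ref{real}, the change of variables $\phi=\Phi^\bw_\sigma(s)$ gives the stated formula with $N_\bw$ and $\Phi^\bw_\sigma$ in place of $\cN$ and $\Phi_\sigma$. The integrands are bounded above and the total is finite, so each integral converges absolutely. The right side is linear in $\bw$, and the result follows. \qed

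\section{The main result}

Fix $\bn=(n_1,\dots,n_k)$ and positive $t_1,\dots,t_k$, and let $s_0=1/\max t_j$. For $\sigma\in\{\pm1\}^k$ put
\[ \Phi_\sigma=\sum_j\sigma_jn_j\psi_j,\qquad W_\sigma=\sum_j\sigma_jn_j\omega_j,\qquad \omega_j=\Lambda(\psi_j)+\big(\psi_j-\tfrac\pi2\big)\log t_j. \]
Observe that
\begin{equation}\label{domega}
\dd\omega_j=-\log(2s)\,\dd\psi_j,\qquad \omega_j(0)=-\tfrac\pi2\log t_j,\qquad \omega_j(s)=0\ \text{ for }s\ge1/t_j.
\end{equation}

\begin{defi}
An admissible polygon of type $\bn$ is a pair $P=(\sigma,s)$ with $0\le s\le s_0$ and $\Phi_\sigma(s)\in\pi\dZ$. It is called flat if $s=0$. Its index is $\iota(P)=\frac12(\eta^+-\eta^-)$, where $\eta^\pm$ is the sign of $\Phi_\sigma(s\pm\delta)-\Phi_\sigma(s)$ for small $\delta>0$. We set $\eta^\pm=0$ if $s\pm\delta\notin[0,s_0]$.
\end{defi}

For $s>0$, this is a closed polygon in a circle of diameter $1/s$ whose $n_j$ sides of length $t_j$ all wind in the direction $\sigma_j$, as in \cite{L}. Let $\theta_j=\psi_j$ if $\sigma_j=1$, and $\theta_j=\pi-\psi_j$ otherwise. Then
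\[ W(P):=W_\sigma(s)=\Vol(P)+\sum_jn_j\big(\theta_j-\tfrac\pi2\big)\log t_j,\qquad \Vol(P)=\sum_jn_j\Lambda(\theta_j). \]
The $2^k$ flat polygons are chains on a line and need not close up. They contribute only logarithms.

The function $\e^{2\ii\Phi_\sigma}$ is algebraic, and it is analytic on $[0,s_0)$. So either $\Phi_\sigma\equiv0$, in which case all the indices for $\sigma$ vanish, or $\sigma$ gives finitely many polygons.

We call $P$ \emph{nondegenerate} if $0<s<s_0$ and $s\Phi_\sigma'(s)=\sum n_j\tan\theta_j$ is nonzero. In that case $\iota(P)$ is the sign of this sum. A flat polygon has index $\frac12\sgn\sum\sigma_jn_jt_j$ when that sum is nonzero. The reflection $\sigma\mapsto-\sigma$ changes the signs of both $\iota$ and $W$, so mirror images contribute equally in the next theorem.

Split $\{1,\dots,k\}$ into nonempty sets $A$ and $B$, and let $a\in A$ and $b\in B$ index longest sides in each. Call a part balanced if the restriction of $\bn$ to it is balanced. Let $F_A,F_B$ be the polynomials of section 2 for these restrictions, and put
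\[ d_A=2^{|A|-1}n_a,\qquad d_B=2^{|B|-1}n_b,\qquad d=d_Ad_B. \]

\begin{thm}\label{main}
Suppose that $B=\{b\}$, or that $A$ and $B$ are both balanced. On $C_A$ let $H=u^{-d_B}F_B(\zeta^\bn,yu)$, where $\zeta^\bn=\prod_{j\in A}\zeta_j^{n_j}$, and let $R=\cN H$. Then
\begin{equation}\label{mainf}
\frac\pi2\mm(R_t)=\pi d\log(t_at_b)+\sum_P\sigma_a\sigma_b\,\iota(P)\,W(P),
\end{equation}
the sum running over all admissible polygons of type $\bn$. If both parts are balanced, $R$ may be replaced by the polynomial
\[ \Res_u\big(F_A(x,u),F_B(x,yu)\big)\in\dZ[t_1^2,\dots,t_k^2,x,y]. \]
\end{thm}

Theorem \ref{A} is the case $a=1$, $B=\{k\}$, with $\epsilon(P)=\sigma_1\sigma_k\iota(P)$.

\medskip
\pf If $A$ is balanced, the roots of $F_A(x,\cdot)$ have product $\pm(x-1)^{2^{|A|}}/c$. So $R$ differs from the resultant by a sign and a power of $x-1$, which proves the last assertion.

Proposition \ref{prel} applies to $H$. If $B=\{b\}$, the leading coefficient of $H$ in $y$ is a monomial. If $A$ is balanced, the constant term of $H$ is nonzero on the fibres over $x\ne1$.

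\emph{Step 1: counting functions.} For $0<\phi<\pi$ and $s\ge0$ put
\[ \nu_A(\phi,s)=\sum_{\sigma\in\{\pm1\}^A}\sigma_a\left\lfloor\frac{\Phi_\sigma(s)-\phi}{\pi}\right\rfloor, \]
where $\Phi_\sigma$ is formed with the indices in $A$ only. Define $\nu_B$ likewise. We have $\nu_A(\phi,0)=0$. For $s\ge1/t_a$, changing $\sigma_a$ from $-1$ to $1$ adds $n_a\pi$ to $\Phi_\sigma$, so $\nu_A=d_A$.

For almost all $\phi$, the function $\nu_A(\phi,\cdot)$ jumps by $\varepsilon_i=\sigma_a\sgn\Phi_\sigma'(s_i)$ at each solution $(\sigma,s_i)$ of $\Phi_\sigma(s)\equiv\phi \pmod\pi$ with $s<1/t_a$. By Lemma \ref{real}, $\nu_B(\phi,\cdot)$ has $d_B$ jumps of $+1$, at points $s'_j$, and
\[ F_B(\e^{2\ii\phi},u)=(\e^{2\ii\phi}-1)^{2^{|B|}}\prod_j\big(1-u/4s_j'^2\big). \]
By Jensen's formula, the measure of $H$ at $p(\sigma,s_i)$ is
\[ 2^{|B|}\log|\e^{2\ii\phi}-1|-2\sum_j\log\big(2\min(s_i,s_j')\big). \]
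Insert this in Proposition \ref{prel} and use $\phi$ as the variable. The first term integrates to zero because $\sum\varepsilon_i=d_A$. Hence
\[ \frac\pi2\mm(R_t)=\int_0^\pi\sum_{i,j}\varepsilon_i\Big(-\log2s_i-\log2s_j'+\log\big(2\max(s_i,s_j')\big)\Big)\dd\phi. \]
By (\ref{domega}),
\[ -\int_0^\pi\sum_i\varepsilon_i\log(2s_i)\,\dd\phi=2^{|A|}n_a\big(\omega_a(1/t_a)-\omega_a(0)\big)=\pi d_A\log t_a, \]
and similarly for $B$. Fix $T>\max_j1/t_j$. Since $\log z=\log T-\int_z^T\dd s/s$, we obtain
\begin{equation}\label{step1}
\frac\pi2\mm(R_t)=\pi d\log(t_at_b)+\pi d\log2T-\int_0^T\Big(\int_0^\pi\nu_A\nu_B\,\dd\phi\Big)\frac{\dd s}{s}.
\end{equation}

\emph{Step 2: the inner integral.} Let $g(p)=\lfloor p/\pi\rfloor+\frac12$ for $p\notin\pi\dZ$, let $g(h\pi)=h$ for $h\in\dZ$, and let $G(p)=\int_0^pg$. The Lipschitz function
\[ K(p,q)=\int_0^\pi\left\lfloor\frac{p-\phi}{\pi}\right\rfloor\left\lfloor\frac{q-\phi}{\pi}\right\rfloor\dd\phi \]
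satisfies $\partial_pK=\lfloor(q-p)/\pi\rfloor+\lfloor p/\pi\rfloor$ almost everywhere. So $\partial_p\big(K(p,q)+G(p-q)\big)$ does not depend on $q$. Thus $K(p,q)+G(p-q)$ is a function of $p$ plus a function of $q$. Such functions disappear when summed against $\sigma_a\sigma_b$. After reversing all the signs indexed by $B$, we get
\begin{equation}\label{step2}
\int_0^\pi\nu_A\nu_B\,\dd\phi=\sum_{\sigma\in\{\pm1\}^k}\sigma_a\sigma_b\,G(\Phi_\sigma(s)).
\end{equation}

\emph{Step 3: the outer integral.} Put $\Omega(0)=0$ and
\[ \Omega(s)=\sum_{\sigma\in\{\pm1\}^k}\sigma_a\sigma_b\big(g(\Phi_\sigma)W_\sigma+G(\Phi_\sigma)\log2s\big)\qquad(s>0). \]
On $[0,s_0]$ the step function $g(\Phi_\sigma)$ jumps by $\iota(P)$ at each admissible $P=(\sigma,s)$, including the endpoints, and nowhere else. Between jumps, (\ref{domega}) shows that $s\Omega'(s)$ equals the right side of (\ref{step2}).

Now let $s\ge s_0$, and suppose that $s_0=1/t_a$; the case $s_0=1/t_b$ is symmetric. Then $\psi_a=\pi/2$ and $\omega_a=0$. Pair the terms that differ only in $\sigma_a$, and use
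\[ g\big(p+\tfrac{n\pi}2\big)-g\big(p-\tfrac{n\pi}2\big)=n,\qquad G\big(p+\tfrac{n\pi}2\big)-G\big(p-\tfrac{n\pi}2\big)=np. \]
We find that (\ref{step2}) equals $2d\psi_b$, and that $\Omega=2d(\omega_b+\psi_b\log2s)$. So on $[s_0,T]$ the function $\Omega$ is continuous, $s\Omega'$ again equals (\ref{step2}), and $\Omega(T)=\pi d\log2T$.

The double integral in (\ref{step1}) is therefore $\Omega(T)$ minus the sum of the jumps of $\Omega$, that is,
\[ \pi d\log2T-\sum_P\sigma_a\sigma_b\,\iota(P)W(P). \]
This gives (\ref{mainf}). \qed

\section{Some examples}

In this section $\Sigma$ denotes the sum over $P$ in (\ref{mainf}). When both parts are balanced, $\mm(R_t)$ is $2d$ times the mean of $\log\max(r_A,r_B)$. Here $r_A$ and $r_B$ are the values of $u^{-1/2}$ at points of $C_A$ and $C_B$ over the same point $x$ of the unit circle.

\begin{ex}Two lengths: $\bn=(n,m)$ with $\gcd(m,n)=1$, $t_1=1$, $t_2=t$.\end{ex}

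The solutions of $\zeta_1^n=\zeta_2^m$ are the pairs $(\xi^m,\xi^n)$. They give $r_A=1/|1-\xi^m|$ and $r_B=t/|1-\xi^n|$. Hence
\[ \pi\mm\big(t(x^m-1)y-(x^n-1)\big)=\pi\log t+\frac{\Sigma}{mn}. \]
This is the theorem of \cite{L}. The sign of a nondegenerate polygon is that of $m\cot\theta_1+n\cot\theta_2$.

The flat polygons supply a multiple of $\pi\log t$ that is sometimes missing from the statement in \cite{L}. For $(m,n)=(2,1)$ and $t<1/2$, the measure is $0$, all polygons are flat, and $\Sigma=-2\pi\log t$.

\begin{ex}Three and four lengths, with $m$ odd, $\gcd(m,n)=1$, $t_1\ge t_2$ and $t_3\ge t_4$.\end{ex}

Take $A=\{1,2\}$ with $n_1=n_2=n$. The variable $\xi=\e^{\ii(\theta_1+\theta_2)}$ runs once around the unit circle and satisfies $\zeta^\bn=\xi^{2n}$. The law of cosines gives $r_A=|t_1+t_2\xi|/|1-\xi^2|$. For the type $(n,n,m)$ we obtain
\[ \pi\mm\big((t_1+t_2x^m)(1-x^{2n})+t_3(1-x^{2m})y\big)=\pi\log(t_1t_3)+\frac{\Sigma}{2mn}. \]
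For the type $(n,n,m,m)$ with $B=\{3,4\}$, put
\[ S^\pm=(t_1+t_2x^m)(1-x^{2n})+(t_3\pm t_4x^n)(1-x^{2m})y. \]
Then
\[ \pi\big(\mm(S^+)+\mm(S^-)\big)=2\pi\log(t_1t_3)+\frac{\Sigma}{2mn}. \]
When $m=n=1$, the first identity is (\ref{CM}), and the second is the sum of the two real cases of Vandervelde's formula.

\begin{ex}Any number of lengths.\end{ex}

For $k\ge3$, the type $(k-2,1,\dots,1)$ with $A=\{1,\dots,k-1\}$ gives a polynomial with $k$ parameters. For distinct lengths, $C_A$ is a $(\dZ/2)^{k-1}$-cover of the $u$-line branched at $k$ points. It has positive genus once $k\ge4$.

\section{Separating the polygons}

In this section $k\ge3$, all $n_j=1$, and $t_1\ge\dots\ge t_k$. Given $\tau=(\tau_2,\dots,\tau_k)\in\{\pm1\}^{k-1}$ and $1\le h\le k-1$, let $\mathcal{P}(\tau,h)$ be the set of admissible polygons with $\sigma_j=\tau_j$ for $j\ge2$ and $\sum\theta_j=h\pi$. Thus we fix the winding number and the direction of every side except the longest.

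\begin{thm}\label{classes}
For each $k,\tau,h$ there are a positive integer $c$ and a function $R\in\dQ(t_1,\dots,t_k,x,y)$ such that, for all $t_1\ge\dots\ge t_k>0$,
\[ \pi\mm(R_t)=c\sum_{P\in\mathcal{P}(\tau,h)}\sigma_1\,\iota(P)\,W(P). \]
\end{thm}

The following lemma lets us switch off the unwanted arcs of $C_A$.

\begin{lem}\label{switch}
Let $\lambda,E$ be real and $q^2=\lambda^2-1$, with $q>0$ if $|\lambda|>1$. Put
\[ S(\lambda,E;y)=\prod_\pm\frac{y^2-(E\pm q)y+\lambda^2}{\lambda y^2-(E\pm q)y+\lambda}, \]
a rational function of $\lambda,E,y$. Its measure in $y$ is $0$ if $|\lambda|\le1$. If $|\lambda|>1$, the measure is $0$ when $E\ge2+q+q^2$, and it is $2\log|\lambda|$ when $|E|+q\le2|\lambda|$.
\end{lem}

\pf The case $\lambda=0$ is immediate. Otherwise write $(E\pm q)/\lambda=U+U^{-1}$ with $|U|\ge1$. The numerator of the corresponding factor has roots $\lambda U^{\pm1}$, and the denominator has roots $U^{\pm1}$. So the factor has measure
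\[ \max\big(0,\ \big|\log|\lambda|\big|-\log|U|\big). \]
If $|\lambda|\le1$, taking imaginary parts gives
\[ |U|-|U|^{-1}\ge\frac{\sqrt{1-\lambda^2}}{|\lambda|}\ge|\lambda|^{-1}-|\lambda|, \]
so $|U|\ge1/|\lambda|$. If $|\lambda|>1$ and $E\ge2+q+q^2$, then $|U|+|U|^{-1}\ge|\lambda|+|\lambda|^{-1}$, so $|U|\ge|\lambda|$. In the last case $U+U^{-1}\in[-2,2]$, so $|U|=1$. \qed

\noindent{\bf PROOF OF THEOREM \ref{classes}.}\quad Take $A=\{2,\dots,k\}$ and $a=2$. Adjoin $v=\sqrt{-u}$ to the functions on $C_A$, and put
\[ z_j=\frac{\zeta_j-1}{t_jv},\qquad c_j=\frac{z_j+z_j^{-1}}2,\qquad \lambda=\frac{\prod_Az_j-\prod_Az_j^{-1}}{t_1v}. \]
At $p(\tau,s)$, the choice $v=2\ii s$ gives
\[ z_j=\e^{\ii\theta_j},\qquad c_j=\cos\theta_j,\qquad \lambda=\frac{\sin\phi}{t_1s},\qquad\text{where }\phi=\theta_2+\dots+\theta_k. \]
The choice $v=-2\ii s$ gives the values of $c_j$ and $\lambda$ that belong to $p(-\tau,s)$. Define
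\[ I(\tau,h)=\int\log^+|\lambda|\,\dd\phi, \]
the integral being over those $s\in(0,1/t_2)$ for which $(h-1)\pi<\phi<h\pi$.

\emph{Step 1: selecting arcs.} We have $\sgn c_j=\tau_j$ and $|c_2|\le\dots\le|c_k|\le1$. We also have $|\lambda|\le(t_2+\dots+t_k)/t_1\le k$ and $|\lambda|\le1/\sin\theta_2$. So when $|\lambda|>1$, the number $q=\sqrt{\lambda^2-1}$ satisfies $q\le|\lambda c_2|\le k|c_2|$.

For $1\le h\le k-1$, let $K_h$ be the set of $(c_2,\dots,c_k,\lambda)\in[-1,1]^{k-1}\times[-k,k]$ with
\[ (h-1)\pi\le\sum\arccos c_j\le h\pi,\qquad(-1)^{h-1}\lambda\ge1. \]
These compact sets are disjoint and do not depend on $t$. Choose signs $\varepsilon_1,\dots,\varepsilon_{k-1}$ and a subset $J=\{j_1<j_2<\cdots\}$ of $A$, possibly empty. By the Weierstrass approximation theorem, there is a polynomial $f(c_2,\dots,c_k,\lambda)$ over $\dQ$ with $\frac12\le\varepsilon_hf\le1$ on each $K_h$. Put
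\[ \rho=f\cdot c_{j_1}c_{j_2}^{-1}c_{j_3}c_{j_4}^{-1}\cdots,\qquad E=2(1+\rho)^{k(k+1)}. \]
The alternating product has modulus between $|c_2|$ and $1$. Consider a point with $|\lambda|>1$ and $(h-1)\pi<\phi<h\pi$. There
\[ \frac{q}{2k}\le|\rho|\le1,\qquad \sgn\rho=\varepsilon_h\prod_{j\in J}\tau_j. \]
If $\rho>0$, then $E\ge2+(k+1)q\ge2+q+q^2$. If $\rho<0$, then $0\le E\le2/(1+q)$, and so $E+q\le2\max(1,q)\le2|\lambda|$. By Lemma \ref{switch}, the measure of $S(\lambda,E;\cdot)$ is $2\log^+|\lambda|$ where $\rho<0$, and it is $0$ elsewhere.

Let $H$ be the product of $S(\lambda,E;y)$ over both choices of $v$. It is a rational function of $t,\zeta,y$ over $\dQ$. The denominators of $\lambda$ and $E$ do not vanish at the points $p(\tau,s)$, so Proposition \ref{prel} applies. The form $\tau_2\,\dd\phi$ is unchanged under $\tau\mapsto-\tau$, and we obtain
\begin{equation}\label{sel}
\pi\mm(\cN H)=4\sum\tau_2\,I(\tau,h),
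\end{equation}
summed over the pairs $(\tau,h)$ with $\varepsilon_h\prod_J\tau_j=-1$.

As $\varepsilon$ and $J$ vary, the indicator functions $\frac12(1-\varepsilon_h\prod_J\tau_j)$ span all rational-valued functions of $(\tau,h)$. So for each $(\tau,h)$, some product of integer powers of the functions $\cN H$ has measure $cI(\tau,h)/\pi$, where $c$ is a positive multiple of $4$.

\emph{Step 2: evaluating $I(\tau,h)$.} Put $\theta=h\pi-\phi(s)$, and on $[0,s_0]$ define
\begin{align*}
V&=\Lambda(\theta)+\big(\theta-\tfrac\pi2\big)\log t_1+\sum_{j\ge2}\tau_j\omega_j,\\
\chi&=\tfrac12\big(\sgn(\pi-\psi_1-\theta)-\sgn(\psi_1-\theta)\big).
\end{align*}
By (\ref{domega}), $\dd V=\log|\lambda|\,\dd\phi$. For $s>0$, the conditions $|\lambda|>1$ and $0<\theta<\pi$ hold exactly when $s<s_0$ and $\chi=1$. Where $\chi=\frac12$ we have $|\lambda|=1$. Hence $I(\tau,h)=\int_0^{s_0}\chi\,\dd V$.

The jumps of $\chi$ occur at the polygons $P\in\mathcal{P}(\tau,h)$. Such a polygon contributes the jump $-\sigma_1\iota(P)$, and at it $V=W(P)$. Since $\chi(s_0)=0$, summation by parts gives
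\[ I(\tau,h)=\sum_{P\in\mathcal{P}(\tau,h)}\sigma_1\iota(P)W(P)-\chi(0)V(0). \]
Finally, $\chi(0)V(0)$ is either $0$ or $\frac\pi4\sum\pm\log t_j$, with signs depending only on $(\tau,h)$. We remove this term by multiplying our function by a monomial in $t$. \qed

\noindent{\bf PROOF OF THEOREM \ref{B}.}\quad In (\ref{sel}) take $J=\emptyset$, $\varepsilon_1=-1$, and $\varepsilon_h=1$ for $h>1$. Only $h=1$ occurs. If some $\tau_j=-1$, then $\phi>\pi-\psi_j\ge\pi-\psi_1$ for $0<s\le s_0$, so $I(\tau,1)=0$. Thus $\pi\mm(\cN H)=4I(\tau,1)$ with $\tau=(1,\dots,1)$.

On this arc $\phi$ increases, and $\lambda\to(t_2+\dots+t_k)/t_1$ as $s\to0$. While $\phi<\pi$ we have
\[ \frac{\dd\log\lambda}{\dd\log s}=\cot\phi\sum_{j\ge2}\tan\psi_j-1<0, \]
because $\sum\tan\psi_j<\tan\phi$ when $\phi<\pi/2$. If $t_1\ge t_2+\dots+t_k$, it follows that $I(\tau,1)=0$.

Otherwise $\lambda$ decreases to $1$ at some $s^*\le s_0$ with $\phi(s^*)<\pi$. Then $\theta_1=\pi-\phi(s^*)$ satisfies $\sin\theta_1=t_1s^*$, so $2\theta_1,\dots,2\theta_k$ are the central angles of the convex cyclic polygon $P$. Therefore
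\[ I(\tau,1)=V(s^*)-V(0)=\Vol(P)+\sum_j\theta_j\log t_j-\pi\log t_1. \]
In both cases $R=t_1^4\,\cN H$ has the required measure. \qed

\section{Why quotients are needed}

In \cite{L} the parameter $t$ is complex and the side has length $|t|$. Theorem \ref{A} shares this feature: $t_k$ enters $R$ only through $t_k^2y$, so the formula holds for complex $t_k$ with side $|t_k|$. We now show that a polynomial cannot always do the same.

Consider pentagons of type $(1,3,1)$ with $t_1=\sqrt5$, $t_2=2$ and $t_3=|t|$. From each mirror pair we keep the polygon with $\sigma_2=1$. A \emph{branch} is a maximal family of non-flat polygons whose angles depend smoothly on $t_3$. A flat polygon closes up only when $t_3=6\pm\sqrt5$.

\begin{thm}\label{nogo}
There is no nonzero complex Laurent polynomial $R(t,x_1,\dots,x_\ell)$, for any $\ell$, such that
\begin{equation}\label{shape}
c\,\mm\big(R(t,\cdot)\big)=\sum_{P\text{ not flat}}\epsilon(P)W(P)+\alpha\log|t|+\beta
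\end{equation}
for all $t\in\dC^*$ with $|t|$ outside a finite set. Here $c\ne0$ is a real constant, the signs $\epsilon(P)=\pm1$ are constant on each branch, and $\alpha,\beta$ are real functions of $|t|$ that are locally constant away from $6\pm\sqrt5$.
\end{thm}

The rational function of Theorem \ref{A} does satisfy such a formula. Indeed, on a branch its sign $\epsilon(P)$ is that of $-\dd t_3/\dd\theta_1$.

\medskip
\pf We may assume that $c>0$. By (\ref{shape}), the measure depends only on $|t|$, so it equals the measure of $R(|t|x_0,x_1,\dots,x_\ell)$ in $\ell+1$ variables. By Jensen's formula in $x_0$, this is a convex function of $\log t_3$.

Along a branch, $\sum n_j\log(t_j/2\sin\theta_j)\,\dd\theta_j=-\log(2s)\sum n_j\,\dd\theta_j=0$. Hence $\dd W/\dd\log t_3=\theta_3-\pi/2$. It follows that
\begin{equation}\label{slope}
\alpha+\sum_P\epsilon(P)\big(\theta_3-\tfrac\pi2\big)
\end{equation}
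is nondecreasing in $t_3$ outside a finite set.

Put $\theta=\pi-\theta_1\in(0,\pi)$, so that $\sqrt5\sin\theta_2=2\sin\theta$. A polygon closes when $\theta_3\equiv\theta-3\theta_2\pmod\pi$. So the polygons correspond to the solutions of
\[ t_3=|f|,\qquad f=\frac{\sqrt5\,\sin(3\theta_2-\theta)}{\sin\theta}. \]
The variable $p=\sqrt5\cos\theta_2-2\cos\theta$ increases with $\theta$ from $\sqrt5-2$ to $\sqrt5+2$, and $1/p=\sqrt5\cos\theta_2+2\cos\theta$. A direct computation gives
\[ f=\frac{-p^3+8p+4/p}{5},\qquad \frac{\dd f}{\dd p}=-\frac{(3p^2-2)(p^2-2)}{5p^2},\qquad \frac{\dd\theta_3}{\dd\theta}=\frac{4p^2-2}{1+p^2}. \]
Thus $\dd f/\dd\theta$ vanishes at $\theta=0$, at $p^2=2/3$, at $p^2=2$ and at $\theta=\pi$. The corresponding values of $t_3$ are
\[ 6-\sqrt5,\qquad t^*=\tfrac83\sqrt{2/3},\qquad \tfrac85\sqrt2,\qquad 6+\sqrt5. \]
They are distinct, so near each of them all the other polygons vary smoothly.

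On the first branch, $\sqrt5-2<p<\sqrt{2/3}$, the length $t_3$ decreases from $6-\sqrt5$ to $t^*$. On the second, $\sqrt{2/3}<p<\sqrt2$, it increases from $t^*$. Let $\epsilon_1,\epsilon_2$ be their signs. As $\theta\to0$, the derivative $\dd\theta_3/\dd\theta$ has a negative limit, so $\dd\theta_3/\dd t_3\to+\infty$. The monotonicity of (\ref{slope}) forces $\epsilon_1=1$.

At the polygon $P^*$ where the two branches meet, $\dd\theta_3/\dd\theta=2/5$. So as $t_3$ decreases to $t^*$, the derivative $\dd\theta_3/\dd t_3$ tends to $-\infty$ on the first branch and to $+\infty$ on the second. If $\epsilon_2=-1$, the derivative of (\ref{slope}) tends to $-\infty$, which is impossible.

If $\epsilon_2=1$, then (\ref{slope}) jumps by $2\theta_3(P^*)-\pi$ at $t^*$. At $P^*$ we have
\[ 0=\frac{\dd\log t_3}{\dd\theta}=\tfrac25\cot\theta_3-\cot\theta,\qquad \cos\theta=\frac{1/p-p}{4}>0. \]
Hence $\theta_3(P^*)<\pi/2$ and the jump is negative, which is again impossible. \qed

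\section{Final Remark}

Theorem \ref{nogo} concerns the sum over all polygons, with a complex parameter. It does not exclude a polynomial whose formula holds only for real parameters. Nor does it apply to the convex polygon alone, and we do not know whether the function in Theorem \ref{B} can be taken to be a polynomial for $k\ge5$.

\end{document}
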